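# Sharp ℓᵖ norms of the sampled second-order Riesz and Beurling–Ahlfors transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Kim conjectured that restricting the kernels of the second-order Riesz transforms to $\mathbb Z^d$ preserves the norm $p^*-1$. Tang and Xu disproved this for fixed $p$ and large $d$. We prove the conjecture for the mixed transform in the plane, for all $p$. We also prove it for both traceless transforms in every dimension, and for the Beurling–Ahlfors transform, once $p^*$ is large. We find the sharp asymptotics of the logarithm of the threshold exponent as $d\to\infty$.

## 1. Results

Let $d\ge2$, $1<p<\infty$ and $p^*=\max(p,p/(p-1))$. Let $c_d=\pi^{-d/2}\Gamma(d/2+1)$, the reciprocal of the volume of the unit ball. Let $P$ be one of
$$P_1=2x_1x_2,\qquad P_2=x_1^2-x_2^2,\qquad P_3=-(x_1-ix_2)^2\quad(\text{the last only for }d=2).$$
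Put $K(x)=c_dP(x)|x|^{-d-2}$ and $K(0)=0$. Let $T$ be the singular integral on $\mathbb R^d$ with kernel $K$; its multiplier is $-P(\xi)/|\xi|^2$. We study the norm $\|D\|_p$ on $\ell^p(\mathbb Z^d)$ of
$$Df(n)=\sum_{m\in\mathbb Z^d}K(m)f(n-m).$$
In the notation of [BK], the three operators are
$$D_1=2R^{(12)}_{\rm dis},\qquad D_2=R^{(11)}_{\rm dis}-R^{(22)}_{\rm dis},\qquad D_3=B_{\rm dis}.$$
Other pairs of indices follow by symmetry.

### Previous results

In all three cases $\|T\|_p=p^*-1$. For $P_1,P_2$ this is due to [NV, BM, GMS]. For $P_3$ it is Iwaniec's conjecture, recently proved in [A].

The main theorem of Bañuelos and Kim [BK] shows that certain probabilistic modifications of $D_1,D_2$ have norm $p^*-1$. For the operators themselves they obtain
$$p^*-1\le\|D\|_p\le p^*-1+C(d).$$
They conjecture that $\|D\|_p=p^*-1$ in all three cases (Conjectures 1.4 and 5.3).

Put $\Lambda=4c_d2^{-d/2}$ for $D_1$ and $\Lambda=4c_d$ for $D_2$. Both grow superexponentially in $d$. Tang and Xu [TX] proved
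$$(1-o(1))\Lambda\le\|D\|_p\le p^*-1+(1+o(1))\Lambda\qquad(d\to\infty),$$
with a two-term expansion for fixed $p$. So the conjecture fails for fixed $p$ and large $d$. They also showed that a single diagonal transform $R^{(jj)}_{\rm dis}$ is unbounded, so we do not consider it.

Sharp bounds are known for the finite-difference Riesz transforms [DP], which are different operators. To my knowledge, $\|D\|_p=p^*-1$ had not been established for any $d$ or $p$.

### New results

**Theorem 1.** For $d=2$ and all $1<p<\infty$, $\ \|2R^{(12)}_{\rm dis}\|_p=p^*-1$.

**Theorem 2.** (a) For every $d\ge2$ there is $p_d<\infty$ such that, whenever $p^*\ge p_d$,
$$\|2R^{(12)}_{\rm dis}\|_p=\|R^{(11)}_{\rm dis}-R^{(22)}_{\rm dis}\|_p=p^*-1 .$$
Also $\|B_{\rm dis}\|_p=p^*-1$ whenever $p^*\ge p_2$.

(b) For all $p$ and $d\geq 2$, both $\|D_2\|_p$ and $\|B_{\rm dis}\|_p$ are at least
$$\frac\pi6+2\pi\sum_{n\ge1}\frac{\cosh\pi n}{\sinh^2\pi n}>1.09 .$$
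So for these two operators the conjecture fails near $p=2$, already in the plane.

**Theorem 3.** Let $D=D_1$ or $D_2$. As $d\to\infty$, uniformly in $1<p<\infty$,
$$\|D\|_p=p^*-1+(\Lambda-\log p^*)_++o(\Lambda).$$
Moreover, for each $\varepsilon>0$ and all sufficiently large $d$,
$$\|D\|_p=p^*-1\ \text{ if }\log p^*\ge(1+\varepsilon)\Lambda,\qquad \|D\|_p>p^*-1\ \text{ if }\log p^*\le(1-\varepsilon)\Lambda .$$

The values of $p_d$ given by the proof are far from optimal in low dimensions. I do not know whether Theorem 1 extends to $d=3$.

Since $K$ is even, duality allows us to assume **$p\ge2$** throughout. For real $f$ we have $\operatorname{Re}D_3f=-D_2f$. A real kernel has the same norm over real and complex scalars, so $\|D_3\|_p\ge\|D_2\|_p$. The known bound $\|D\|_p\ge p-1$ is recovered in Section 5.

## 2. Proof of Theorem 1

We show that $D_1$ is exactly an average of compressions of $T$. The idea of factoring through a probability kernel comes from Bañuelos and Kwaśnicki's work on the discrete Hilbert transform [BKw].

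In this section $\hat g(\eta)=\int g(y)e^{-i\eta y}dy$. Let $\tau(x)=(1-|x|)_+$, so that $\tau\otimes\tau=1_Q*1_Q$ with $Q=[-\frac12,\frac12]^2$.

**Proposition 4.** Let $d=2$ and $P=P_1$. There is a probability measure $\mu$ on $\mathbb R^2$ such that
$$K(m)=\int T(\tau\otimes\tau)(m-z)\,\mu(dz)\qquad(m\in\mathbb Z^2).$$

This implies Theorem 1. Indeed, put $F=\sum f(n)1_{n+Q}$. Convolution of $f$ with $T(\tau\otimes\tau)(\cdot-z)$ gives the averages of $TF$ over the squares $n-z+Q$. This operator has norm at most $\|T\|_p=p-1$, and hence so does its average over $z$.

### An auxiliary density

Let $W$ be the convolution square of the density $\frac\pi2\operatorname{sech}^2\pi x$. Then
$$\hat W(\eta)=w(\eta):=\Big(\frac{\eta/2}{\sinh(\eta/2)}\Big)^2=\frac{\eta^2}{2(\cosh\eta-1)}.$$
Fourier inversion by residues gives, for $x>0$,
$$(-1)^lW^{(l)}(x)=\sum_{k\ge1}(2\pi k)^{l+1}(2\pi kx-l-2)e^{-2\pi kx}.\tag{1}$$
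This is positive for $x\ge1$ and $l\le3$. It also gives $|W'(1)|=0.247\ldots<\frac14$.

For integers $j\ge0$ set
$$E_j(u)=W(j+u)-W(j+2-u),\qquad b_j(\eta)=2\int_0^1\cosh(\eta u)E_j(u)\,du .$$

**Lemma 5.** Each $wb_j$ is the Fourier transform of a finite positive measure $\nu_j$.

*Proof.* Since $E_j(1)=0$, two integrations by parts give
$$w(\eta)b_j(\eta)=-2W'(j+1)+\int_0^1E_j''(u)\Big(\frac{\sinh(u\eta/2)}{\sinh(\eta/2)}\Big)^2du .$$
The constant term is positive. For $0<u<1$ we use the classical formula
$$\frac{\sinh(u\eta/2)}{\sinh(\eta/2)}=\sin(\pi u)\,\hat g_u(\eta),\qquad g_u(y)=\frac1{\cosh2\pi y+\cos\pi u}.$$
It therefore suffices to prove
$$\int_0^1E_j''(u)\sin^2(\pi u)\,(g_u*g_u)(y)\,du\ge0 .\tag{2}$$
For $j\ge1$ this holds because $W''$ decreases on $[1,\infty)$, so that $E_j''\ge0$ on $[0,1]$.

For $j=0$, put $H(u)=E_0''(u)=W''(u)-W''(u-2)$ for $u\in\mathbb R$. Since $W''>0$ on $[1,\infty)$,
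$$\int_0^1H\sin^2\pi u\,du\ge\int_0^\infty W''\sin^2\pi u\,du-2\int_1^\infty W''\,du=\frac{\pi^4}{\sinh^2\pi}-2|W'(1)|>0.73-0.5>0.\tag{3}$$

Next we locate the signs of $H$. The reciprocal of the bilateral Laplace transform of $W$ is $\prod_{k\ge1}(1-s^2/(4\pi^2k^2))^2$, which lies in the Laguerre–Pólya class. By Schoenberg's theorem [S; K, Chapters 5 and 7], convolution with $W$ does not increase the number of sign changes. Approximating $\delta_0''-\delta_2''$ by step functions with five sign changes, we see that $H$ has at most five sign changes.

Now $H(2-u)=-H(u)$, and $H(-1)>0$ by (1). Also $H(0)<0$, because $W''(0)<0<W''(2)$. Suppose $H(u)>0>H(v)$ for some $0<u<v<1$. Then $H$ would alternate in sign at the eight points
$$-1,\ 0,\ u,\ v,\ 2-v,\ 2-u,\ 2,\ 3,$$
which is impossible. Together with (3), this gives $u_0\in(0,1)$ such that $H\le0$ on $(0,u_0)$ and $H\ge0$ on $(u_0,1)$.

Finally, $g_u*g_u$ increases pointwise with $u$. So the left side of (2) is at least $(g_{u_0}*g_{u_0})(y)\int_0^1H\sin^2\pi u\,du>0$. ∎

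### Proof of Proposition 4

Let $e_\eta(x)=\operatorname{sgn}(x)e^{-|\eta x|}$, so that $-i\eta\,\hat e_\eta(\xi)=-2\xi\eta/(\xi^2+\eta^2)$. For $g,h\in\{\tau,W\}$, Fourier inversion gives
$$T(g\otimes h)(x,y)=\frac1{2\pi}\int(-i\eta)\,(g*e_\eta)(x)\,\hat h(\eta)e^{i\eta y}\,d\eta .\tag{4}$$
Direct integration gives
$$w(\eta)\,(\tau*e_\eta)(n)=e_\eta(n)\qquad(n\in\mathbb Z).\tag{5}$$
Hence $T(\tau\otimes W)(n,y)=-\partial_y\frac{n}{\pi(n^2+y^2)}=K(n,y)$ for $n\neq0$. For $n=0$, both $T(\tau\otimes W)$ and $K$ vanish. Exchanging the coordinates,
$$K(m)=T(W\otimes\tau)(m)\qquad(m\in\mathbb Z^2).\tag{6}$$

Fix $\eta\ne0$ and put $r_l=\sum_{k\ge0}b_{|l|+2k}(\eta)$ for $l\in\mathbb Z$. We claim that
$$(W*e_\eta)(n)=\sum_lr_l\,e_\eta(n-l)\qquad(n\in\mathbb Z).\tag{7}$$
The operator $\mathcal Lg(x)=2\cosh\eta\;g(x)-g(x+1)-g(x-1)$ is injective on bounded sequences, so it suffices to compare the images of the two sides.

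On $\mathbb Z$ we have $\mathcal Le_\eta=\delta_1-\delta_{-1}$. So $\mathcal L$ maps the right side of (7) to $r_{n-1}-r_{n+1}$, which equals $b_{n-1}$ for $n\ge1$. Almost everywhere on $\mathbb R$,
$$\mathcal Le_\eta(x)=2\operatorname{sgn}(x)\cosh(\eta(1-|x|))1_{\{|x|<1\}}.$$
So $\mathcal L$ also maps the left side to $b_{n-1}$ for $n\ge1$. Both sides are odd in $n$, which proves (7).

By Lemma 5, $wr_l=\hat\mu_l$ for the positive measure $\mu_l=\sum_k\nu_{|l|+2k}$. Put $\mu=\sum_l\delta_l\otimes\mu_l$ and $A_j=\int_j^{j+1}W$. The mass of $\mu$ is
$$\sum_{j\ge0}(j+1)b_j(0)=2\sum_{j\ge0}(j+1)(A_j-A_{j+1})=2\sum_{j\ge0}A_j=1 .$$
By (5) and (7), $(W*e_\eta)(n)=\sum_l\hat\mu_l(\eta)(\tau*e_\eta)(n-l)$. Inserting this into (4) and (6) proves the proposition. Fubini's theorem applies because $|\eta\,(\tau*e_\eta)|\le2$ and $\hat\tau\in L^1$. ∎

## 3. An amplified last step in Burkholder's inequality

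For $x,y\in\mathbb C$, Burkholder's function, with $y$ rescaled by $p-1$, is
$$U_0(x,y)=p(|y|-|x|)\Big(\frac{|x|+(p-1)|y|}p\Big)^{p-1}.$$
It satisfies $|y|^p-|x|^p\le U_0(x,y)$ [B]. Put $U=U_0$ where $|y|\ge|x|$, and $U=|y|^p-|x|^p$ elsewhere. Then
$$|y|^p-|x|^p\le U\le U_0.$$
Also $U(x,\cdot)$ is convex, since its radial derivative is nonnegative, continuous and increasing.

We use the following known inequality:
$$\int_{\mathbb R^d}U\Big(F,\frac{TF}{p-1}\Big)dx\le0\qquad(F\in L^p).\tag{8}$$

For $P_1$ and $P_2$ it comes from the heat martingales of [BM]. Let $A$ be the symmetric matrix with $A\xi\cdot\xi=-P(\xi)$; it has norm $1$. For $F\in C_c^\infty$ and Brownian motion $Z$, set
$$u(\cdot,t)=e^{t\Delta/2}F,\qquad X_t=u(Z_t,t_0-t),\qquad Y_t=\int_0^tA\nabla u(Z_s,t_0-s)\cdot dZ_s.$$
Then $Y$ is differentially subordinate to $X$, so $\mathbb EU_0(X_{t_0},Y_{t_0}/(p-1))\le0$ by [B, BW]. Integrate over the starting point and condition on $Z_{t_0}$. The conditional expectation of $Y_{t_0}$ is $T(F-e^{t_0\Delta}F)(Z_{t_0})$. Jensen's inequality for $U$, the limit $t_0\to\infty$, and density give (8).

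For $P_3$, Corollary 2 of [A] at the zero matrix gives
$$\int\big(|\partial\varphi|-(p-1)|\bar\partial\varphi|\big)\big(|\partial\varphi|+|\bar\partial\varphi|\big)^{p-1}\le0\qquad(\varphi\in C_c^\infty(\mathbb C)).$$
This implies (8), because the functions $F=\bar\partial\varphi$ are dense in $L^p$. It is our only use of [A].

Let $c(p)$ be the largest $C\ge1$ with $23C^2e^C\le p$, and put $c(p)=0$ if there is none. Thus $c(p)=\log p-O(\log\log p)$ as $p\to\infty$. The next lemma is the key point: a final martingale step may be amplified by the factor $c(p)$ at no cost.

**Lemma 6.** Let $(q_n)$ be a probability distribution on a countable set, with expectation $\mathbb E$. Let $a$ be a symmetric complex matrix such that, for all $n$,
$$\sum_{n'}a(n,n')=0,\qquad\sum_{n'}|a(n,n')|\le c(p)\,q_n .$$
For a bounded function $X$, put $k(n)=q_n^{-1}\sum_{n'}a(n,n')X(n')$, discarding points with $q_n=0$. Then for every $y\in\mathbb C$,
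$$\mathbb E\Big|y+\frac k{p-1}\Big|^p-\mathbb E|X|^p\le U(\mathbb EX,y).$$

*Proof.* If $c(p)=0$, this follows from Jensen's inequality. So let $C=c(p)\ge1$; then $p>60$. Put $x=\mathbb EX$. By homogeneity and continuity we may assume $\max(|x|,|y|)=1$. Set
$$\delta=1-|x|,\quad \sigma^2=\mathbb E|X-x|^2,\quad s=(|X|-1)_+,\quad\Psi(r)=(1+r)^p-1-pr,$$
and
$$S=U(x,y)-|y|^p+\mathbb E|X|^p=\mathbb E|X|^p-1+p\delta(1-\delta/p)^{p-1}.$$
Note that $S\ge\mathbb E|X|^p-|x|^p$.

The Hessian of $|z|^p$ has norm $p(p-1)|z|^{p-2}$. Since $|y|\le1$, Taylor's formula gives
$$|y+z|^p\le|y|^p+p|y|^{p-2}\operatorname{Re}(\bar yz)+\Psi(|z|).$$
As $\mathbb Ek=0$, it suffices to prove
$$\mathbb E\Psi\big(|k|/(p-1)\big)\le S.\tag{9}$$

*Step 1: $S\ge\mathbb E\Psi(s)$.* Since $\mathbb E|X|\ge|x|$,
$$S\ge\mathbb E\big[|X|^p-|x|^p-p|x|^{p-1}(|X|-|x|)\big].$$
The bracket is nonnegative. When $|X|\ge1$, it is a decreasing function of $|x|\in[0,1]$, so it is at least $\Psi(s)$.

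*Step 2: $S\ge p\sigma^2/16$.* We have $\mathbb E|X|^p\ge(|x|^2+\sigma^2)^{p/2}$. If $\delta\le2/p$, convexity gives
$$S\ge\tfrac p2(1-2/p)^{p-2}\sigma^2\ge p\sigma^2/(2e^2)\ge p\sigma^2/16.$$
If $\delta>2/p$, use $v^{p/2}\ge p(v-1)/16$ for $v\ge0$, together with $|x|^2-1\ge-2\delta$ and $(1-\delta/p)^{p-1}\ge e^{-\delta}$. This gives
$$S\ge p\sigma^2/16-1+p\delta(e^{-\delta}-1/8).$$
The last term is concave on $[2/p,1]$ and exceeds $1$ at both endpoints.

*Step 3.* Put $\mathcal Pg(n)=(Cq_n)^{-1}\sum_{n'}|a(n,n')|g(n')$. Let $\psi\ge0$ be convex on $[0,\infty)$ with $\psi(0)=0$. Jensen's inequality and the symmetry of $a$ give $\mathbb E\psi(\mathcal Pg)\le\mathbb E\psi(g)$ for $g\ge0$.

We have both $|k|\le C\mathcal P|X-x|$ and $|k|\le C\mathcal P|X|$. With $t=\mathcal Ps$, it follows that
$$\mathbb E|k|^2\le C^2\sigma^2,\qquad|k|\le C(1+t),\qquad\mathbb E\Psi(t)\le S.$$

On $\{t\le1/C\}$ we have $|k|\le C+1$. Since $\Psi(r)\le\frac{p(p-1)}2r^2(1+r)^{p-2}$,
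$$\Psi\Big(\frac{|k|}{p-1}\Big)\le\frac{p\,e^{C+1}}{2(p-1)}|k|^2 .$$
On $\{t>1/C\}$ we have $|k|\le C(C+1)t$. Since $C(C+1)\le p-1$, convexity gives
$$\Psi\Big(\frac{|k|}{p-1}\Big)\le\frac{C(C+1)}{p-1}\Psi(t).$$
By Step 2, the left side of (9) is therefore at most
$$\frac{8C^2e^{C+1}+C(C+1)}{p-1}\,S.$$
This is at most $S$, because $8C^2e^{C+1}+C(C+1)+1\le(8e+3/e)C^2e^C\le23C^2e^C\le p$. ∎

## 4. Proof of Theorem 2(a)

From now on, Fourier transforms use $e^{-2\pi ix\cdot\xi}$. Call $L:\mathbb Z^d\to\mathbb C$ *balanced* if it is even and changes sign under the rotation by $\pi/2$ in the first two coordinates. Each $P$ is balanced. A summable balanced $L$ satisfies $L(0)=0$ and $\sum L=0$.

### One scale

**Proposition 7.** Let $\phi\ge0$ be a radial Schwartz function with $\sum_n\phi(x-n)=1$ for all $x$. Put
$$\omega(m)=\int\min(\phi(x),\phi(x-m))\,dx.$$
If $L$ is balanced and $\|L\|_{\ell^1}\le c(p)$, then convolution with $T(\phi*\phi)+\omega L$ has norm at most $p-1$ on $\ell^p(\mathbb Z^d)$.

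*Proof.* Let $f$ be finitely supported and put $F(x)=\sum f(n)\phi(x-n)$. For fixed $x$, put $q_n=\phi(x-n)$ and
$$a_x(n,n')=L(n-n')\min(q_n,q_{n'})\quad(n\ne n'),$$
$$a_x(n,n)=\sum_{n'}L(n-n')\big(q_n-\min(q_n,q_{n'})\big).$$
This matrix is symmetric. Its $n$th row has sum $q_n\sum L=0$ and absolute sum at most $q_n\|L\|_{\ell^1}$.

Apply Lemma 6 with $X=f$ and $y=TF(x)/(p-1)$, and write $k_x$ for the resulting $k$. Integrating in $x$ and using (8),
$$\sum_n\int\phi(x-n)\,|TF(x)+k_x(n)|^p\,dx\le(p-1)^p\|f\|_p^p .$$
For each $n$, apply Jensen's inequality to the probability measure $\phi(x-n)\,dx$. The mean of $TF(x)+k_x(n)$ is
$$\sum_{n'}\Big(T(\phi*\phi)(n-n')+\int a_x(n,n')\,dx\Big)f(n').$$
The integral equals $(\omega L)(n-n')$. For $n\ne n'$ this is the definition of $\omega$. For $n=n'$ both sides vanish, because $(1-\omega)L$ is balanced. ∎

### Averaging over scales

Take $\phi=\psi^2$, where $\hat\psi$ is real, radial, smooth and compactly supported in $\{|\xi|<\frac12\}$, with $\|\psi\|_2=1$. The first Dirichlet eigenvalue of this ball is at most that of the inscribed cube, which is $\pi^2d^2$. So we can arrange $\|\nabla\hat\psi\|_2^2\le2\pi^2d^2$. Then $\Phi=\phi*\phi$ satisfies $\int|x|^2\Phi\le d^2$, and hence $\int|x|\Phi\le d$.

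For $s\ge1$ put $\phi_s(x)=s^{-d}\phi(x/s)$, and define $\Phi_s$ and $\omega_s$ accordingly. Poisson summation gives $\sum_n\phi_s(x-n)=1$. Since $\|\partial_1\phi\|_1\le2\|\partial_1\psi\|_2\le2\pi$,
$$\omega_s(m)=1-\tfrac12\|\phi_s-\phi_s(\cdot-m)\|_1\ge1-\pi|m|/s.\tag{10}$$

Let $\rho=d^2$ and $R=4d\rho$. Let $\kappa$ be the probability measure $Rs^{-2}ds$ on $[R,\infty)$, and put $G=\int\Phi_s\,\kappa(ds)$. Then $\hat G\ge0$ is continuous and supported in $\{|\xi|\le1/R\}$, and
$$|TG|\le G(0)\le\sum_mG(m)=1.\tag{11}$$
The moment bound on $\Phi$ gives
$$\int_{|y|>r}G\le\frac{dR}r,\qquad G(x)\le\frac R{|x|^{d+1}}\int_0^\infty t^d\,\Phi(te_1)\,dt\le\frac{c_dR}{|x|^{d+1}} .$$

Define the balanced kernel $J=K-TG$ on $\mathbb Z^d$. Let $v$ be the radial solution of $-\Delta v=G$, so that $v'(r)=-\frac{c_d}dr^{1-d}\int_{|y|<r}G$. Since $P$ is a harmonic quadratic, $TG=P(\partial)v=P(x)(r^{-1}\partial_r)^2v$. Hence, for $m\ne0$,
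$$J(m)=K(m)\int_{|y|>|m|}G+\frac{P(m)}{|m|^2}G(m).\tag{12}$$
As $|P(m)|\le|m|^2$, we get $|J(m)|\le c_d(d+1)R|m|^{-d-1}$.

Comparing volumes,
$$\#\{m:|m|\le t\}\le c_d^{-1}(t+\sqrt d/2)^d,\tag{13}$$
which is at most $2t^d/c_d$ for $t\ge\rho$. Partial summation now gives
$$\sum_{|m|\ge r}|J(m)|\le A_d\,\rho/r\quad(r\ge\rho),\qquad A_d=8d(d+1)^2.\tag{14}$$

We distribute $J$ among the scales as follows.

- For $|m|\le\rho$, let $I_m=[R,\infty)$, so that $\kappa(I_m)=1$.
- For $|m|>\rho$, let $I_m=[4d|m|,8d|m|]$, so that $\kappa(I_m)=\rho/(2|m|)$.

By (10), $\omega_s(m)\ge1-1/d$ for $s\in I_m$. Put
$$L_s(m)=\frac{J(m)}{\kappa(I_m)\,\omega_s(m)}\quad\text{if }s\in I_m,\qquad L_s(m)=0\quad\text{otherwise}.$$
Each $L_s$ is balanced, and $\int\omega_sL_s\,\kappa(ds)=J$.

For fixed $s$, the points with $|m|>\rho$ and $s\in I_m$ lie in a shell $r\le|m|\le2r$ with $r\ge\rho$. So (14) yields
$$\|L_s\|_{\ell^1}\le C_d:=\frac d{d-1}\big(\|J\|_{\ell^1}+4A_d\big).$$

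Let $\theta=\min(1,c(p)/C_d)$. Apply Proposition 7 to $\phi_s$ and $\theta L_s$, and average over $s$. We find that convolution with $TG+\theta J$ has norm at most $p-1$. Since $K=(TG+\theta J)+(1-\theta)J$,
$$\|D\|_p\le p-1+(C_d-c(p))_+ .\tag{15}$$
In particular, $\|D\|_p\le p-1$ for $p\ge23C_d^2e^{C_d}$. With the lower bound $p-1$, this proves Theorem 2(a). ∎

## 5. Lower bounds

Let $P=P_1$ or $P_2$, and write $N=\|D\|_p$. By Section 4, the multiplier of $D$ on $[-\frac12,\frac12]^d$ is
$$M(\xi)=-\frac{P(\xi)}{|\xi|^2}\hat G(\xi)+\hat J(\xi).\tag{16}$$
It is real, even, bounded and continuous on $\mathbb T^d\setminus\{0\}$. Also $M(\xi)+P(\xi)/|\xi|^2\to0$ as $\xi\to0$.

Put $\xi_0=(\frac14,\frac14,0,\dots,0)$ for $P_1$ and $\xi_0=(\frac12,0,\dots,0)$ for $P_2$. Let $\lambda=|M(\xi_0)|$. Then $N\ge\|D\|_2\ge\lambda$.

### Proof of Theorem 2(b)

Take $P=P_2$. The function $(1-e^{-2\pi i\xi_1})M$ has absolutely summable Fourier coefficients, so
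$$M(\xi_0)=\tfrac12\sum_m(-1)^{m_1}\big(K(m)-K(m-e_1)\big).\tag{17}$$
For $d=2$ we have $K(m)=\pi^{-1}\operatorname{Re}(m_1+im_2)^{-2}$. Sum first in $m_1$, using
$$\sum_{l\in\mathbb Z}\frac{(-1)^l}{(l+z)^2}=\frac{\pi^2\cos\pi z}{\sin^2\pi z},\qquad\sum_{l\ne0}\frac{(-1)^l}{l^2}=-\frac{\pi^2}6.$$
This shows that $-M(\xi_0)$ is the stated constant. Keeping only $n=1,2$ in the series already gives more than $1.09$.

For general $d$, insert $K(m)=\pi\int_0^\infty P(m)e^{-\pi t|m|^2}t^{d/2}dt$ into (17). Fubini's theorem applies because $\int_0^\infty|\nabla(Pe^{-\pi t|x|^2})|t^{d/2}dt=O(|x|^{-d-1})$. With $\theta_3(t)=\sum_l e^{-\pi tl^2}$ and $\theta_4(t)=\sum_l(-1)^le^{-\pi tl^2}$, we obtain
$$-M(\xi_0)=\int_0^\infty(\theta_4'\theta_3-\theta_4\theta_3')\,\big(\sqrt t\,\theta_3\big)^{d-2}\,t\,dt .$$
The first factor is positive: $\theta_3$ decreases, while $\theta_4=\prod_{l\ge1}\tanh(\pi tl/2)$ is positive and increases. Also $\sqrt t\,\theta_3(t)=\theta_3(1/t)>1$. Hence $\lambda$ increases with $d$. Finally, $\|D_3\|_p\ge\|D_2\|_p$ gives the claim for $B_{\rm dis}$. ∎

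### The amplified step occurs on the lattice

The next lemma adds one lattice frequency to Bourgain's transference argument, as used in [GMS].

**Lemma 8.** Let $g_1,\dots,g_k$ be real, finitely valued martingale differences with $\mathbb Eg_1=0$. Let $\epsilon_j\in\{\pm1\}$ be constants, $h$ a real function of $(g_1,\dots,g_k)$, and $\chi$ an independent uniform random sign. Then
$$\Big\|\sum\epsilon_jg_j+\lambda\chi h\Big\|_p\le N\Big\|\sum g_j+\chi h\Big\|_p .$$

*Proof.* Realize the variables on $\mathbb T^k$, with $g_j$ depending on $t_1,\dots,t_j$ and having mean zero in $t_j$. By Fejér approximation, we may assume that the $g_j$ and $h$ are trigonometric polynomials.

Choose unit vectors $v_j$ with $-P(v_j)=\epsilon_j$. For small $\varepsilon>0$, put $\Theta(n)=(\varepsilon^{k+1-j}v_j\cdot n)_{j\le k}$. Let
$$\chi(n)=\cos(2\pi\xi_0\cdot n)+\sin(2\pi\xi_0\cdot n).$$
This function is periodic and takes each of the values $\pm1$ with density $\frac12$. Define
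$$f_t(n)=\sum_jg_j(t+\Theta(n))+\chi(n)\,h(t+\Theta(n)).$$
As a function of $n$, this is a finite sum of exponentials with nonzero frequencies. Let $\tilde f_t$ be obtained by multiplying each exponential by the value of $M$ at its frequency.

Fix a nonzero $\zeta\in C_c^\infty$ and put $\zeta_\delta(n)=\zeta(\delta n)$. Consider the error $D(f_t\zeta_\delta)-\tilde f_t\zeta_\delta$ as $\delta\to0$. It is $o(\delta^{-d/2})$ in $\ell^2$, by Plancherel's theorem and the continuity of $M$. It is $O(\delta^{-d/(2p)})$ in $\ell^{2p}$, by (15). Hölder's inequality gives, uniformly in $t$,
$$\|\tilde f_t\zeta_\delta\|_p\le N\|f_t\zeta_\delta\|_p+o(\delta^{-d/p}).\tag{18}$$

As $\varepsilon\to0$, the frequencies of the $j$th term tend to $0$ with directions tending to $\pm v_j$. Those of the last term tend to $\pm\xi_0$. Thus, uniformly in $t$ and $n$,
$$\tilde f_t(n)=\sum_j\epsilon_jg_j(t+\Theta(n))+M(\xi_0)\chi(n)h(t+\Theta(n))+o(1).$$
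Take $L^p(dt)$ norms in (18), which removes the shifts $\Theta(n)$. Let $\delta\to0$ and then $\varepsilon\to0$. The sign of $M(\xi_0)$ is irrelevant, by the symmetry of $\chi$. ∎

**Proposition 9.** We have $N\ge p-1$ and $N\ge(2p)^{-1/p}(p-1+\lambda)$.

*Proof.* We append a last step to Burkholder's extremal martingales. Fix $\beta\in(1/p,1]$, $\alpha\ge0$ and a small $\varepsilon>0$. We describe the pair $(\sum g_j,\sum\epsilon_jg_j)$. Each move has two outcomes, whose probabilities are fixed by the martingale property.

The pair first moves from $(0,0)$ to $\pm(\frac12,\frac12)$. From $(\frac12,\frac12)$ it moves to $(0,1)$ or $(1,0)$. It then stops unless it is at $(0,1)$. From a point $(0,r)$, with $r'=(1+2\varepsilon)r$, one *round* consists of two moves:

1. Move along $(1,-1)$ to $(\beta r,(1-\beta)r)$ and stop, or to $(-\varepsilon r,(1+\varepsilon)r)$.
2. From the latter point, move along $(1,1)$ to $(-\beta r',(1-\beta)r')$ and stop, or to $(0,r')$.

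The probability of stopping in a round is $b=2\varepsilon/\beta+O(\varepsilon^2)$. Hence
$$\gamma:=(1-b)(1+2\varepsilon)^p=1+2\varepsilon(p-1/\beta)+O(\varepsilon^2)>1 .$$
After $n$ rounds, put $h=\alpha(1+2\varepsilon)^n$ on the surviving event and $h=0$ elsewhere. Lemma 8 gives
$$O(1)+\big(b+O(\varepsilon^2)\big)\frac{\gamma^n-1}{\gamma-1}\big[(1-\beta)^p-(N\beta)^p\big]+\gamma^nV\le0,$$
where the error terms do not depend on $n$, and
$$V=\tfrac12(1+\lambda\alpha)^p+\tfrac12|1-\lambda\alpha|^p-(N\alpha)^p.$$
Divide by $\gamma^n$, let $n\to\infty$, and then let $\varepsilon\to0$. We obtain
$$V\le\frac{(N\beta)^p-(1-\beta)^p}{p\beta-1}.$$
Taking $\alpha=0$ and $\beta\downarrow1/p$ gives $N\ge p-1$. Taking $\alpha=\beta=1/(p-1)$ gives $\frac12(p-1+\lambda)^p\le pN^p$. ∎

## 6. Proof of Theorem 3

Let $E=\{\pm e_1\pm e_2\}$ and $k_0=3$ for $P_1$. Let $E=\{\pm e_1,\pm e_2\}$ and $k_0=2$ for $P_2$. In both cases
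$$\|K1_E\|_{\ell^1}=-\widehat{K1_E}(\xi_0)=\Lambda,$$
and $K(m)=0$ when $m\notin E$ and $|m|^2<k_0$.

Let $r(k)=\#\{m:|m|^2=k\}$. The shell $|m|^2=k$ contributes at most $c_d\,r(k)k^{-d/2}$ to $\sum|K|$. We estimate this in two ranges.

- For $k_0\le k\le d$, use $r(k)\le e^{4k}\big(\sum_le^{-4l^2}\big)^d\le e^{4k}(1.04)^d$. Since $e^{4k}k^{-d/2}$ is log-convex in $k$, these shells contribute at most
$$c_d\,d\,(1.04)^d\max\big(e^{4k_0}k_0^{-d/2},\,e^{4d}d^{-d/2}\big)=o(\Lambda).$$
- For $d<k\le\rho^2=d^4$, inequality (13) bounds the total contribution by $d^4(3/2)^d=o(\Lambda)$.

With (11), (12) and (14), this gives $\|J-K1_E\|_{\ell^1}=o(\Lambda)$. Since $\hat G(\xi_0)=0$, formula (16) and the definition of $C_d$ yield
$$C_d=(1+o(1))\Lambda,\qquad\lambda=(1+o(1))\Lambda .$$

*Upper bound.* If $\log p\ge(1+\varepsilon)\Lambda$ and $d$ is large, then $c(p)\ge C_d$. So $N=p-1$ by (15) and Proposition 9. If $\log p\le2\Lambda$, then $c(p)\ge\log p-O(\log\Lambda)$, and (15) gives
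$$N\le p-1+(\Lambda-\log p)_++o(\Lambda).$$

*Lower bound.* If $p\le\sqrt\Lambda$, then $N\ge\lambda\ge p-1+\Lambda-o(\Lambda)$. If $p>\sqrt\Lambda$, use Proposition 9 and $(2p)^{-1/p}\ge1-\log(2p)/p$ to get
$$N\ge p-1+\lambda-\log(2p)-\lambda\frac{\log(2p)}p\ge p-1+\Lambda-\log p-o(\Lambda).$$
Together with $N\ge p-1$, these bounds prove the uniform formula. The strict inequality for $\log p\le(1-\varepsilon)\Lambda$ follows from it. ∎
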